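\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}

\begin{document}

\title[Wronskians and Higher Conormal Bundles]{Wronskians and Stability
of Higher Conormal Bundles over Algebraic Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ein and Lazarsfeld conjectured in 1992 that the higher conormal bundles
$R^k(L)$ of a curve of genus $g$ are semistable when $L$ has large
degree. Ein and Niu later predicted that they are stable as soon as
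$\deg L>(k^2+2k+2)g+k$. By means of a Wronskian estimate on the Jacobian
and Zariski decompositions on the square of the curve, we prove this
prediction for every complex curve of genus $g\geq2$ and every $k$ with
$(k+1)^2\geq g$. For the remaining values of $k$ we prove it in the first
$k(k+2)$ degrees above the bound.
\end{abstract}
\maketitle

\section{Introduction}

Slope stability is the condition under which vector bundles on a compact
Riemann surface can be organized into moduli spaces. By the theorem of
Narasimhan and Seshadri, it is also the condition for the existence of an
irreducible projectively flat unitary connection. A general bundle on a
curve of genus at least two is stable, but it is often hard to decide
whether a given natural bundle is. The Picard bundles on the Jacobian are
a basic example. Kempf proved in \cite{K} that the Picard bundle of rank
$g$ is stable, and Ein and Lazarsfeld extended this to all higher ranks
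in \cite{EL}. Their proof restricts the Picard bundle to the curve, where
it becomes a twist of the kernel of an evaluation map. Kernels of
evaluation maps on jets are the next examples, and they include the
conormal bundle of an embedded curve. We refer to \cite{CLV} for a survey
of such questions.

In \cite{EL}, Ein and Lazarsfeld also proved that these higher conormal
bundles are polystable on elliptic curves. They conjectured that in any
genus the bundles are semistable once the degree is large. In \cite{EN},
Ein and Niu established an interpolation property for them and proposed
an effective form of the conjecture. In this article we prove the
effective conjecture on every curve, provided that the order of the jets
is at least about the square root of the genus.

We need some notation for the statement. Let $C$ be a smooth complex
projective curve of genus $g\geq2$, let $k\geq1$, and let $L$ be a line
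bundle on $C$ of degree at least $2g+k$. If $P^k(L)$ is the bundle of
$k$-jets of $L$, then the $k$-th conormal bundle is
$$R^k(L)=\ker\big(H^0(C,L)\otimes\cO_C\rightarrow P^k(L)\big).$$
In particular $R^1(L)\otimes L^{-1}$ is the conormal bundle of $C$ in the
embedding given by $|L|$. Write
\begin{equation}\label{eq:t}
\deg L=(k^2+2k+2)g+k+t.
\end{equation}
The conjecture of Ein and Niu says that $R^k(L)$ is semistable for $t=0$
and stable for $t\geq1$. Our main result is the following.

\begin{thm}\label{thm1}
Let $t\geq1$. Then $R^k(L)$ is stable in each of the following cases:
\begin{enumerate}
\item $(k+1)^2\geq g$;
\item $t\leq k(k+2)$.
\end{enumerate}
\end{thm}

No generality assumption is made on $C$ or on $L$. The theorem does not
settle the whole conjecture: it says nothing when both $(k+1)^2<g$ and
$t\geq(k+1)^2$.

The closest earlier work is the recent paper of Du and Sun \cite{DS}. Put
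$$m=k+1,\qquad n=m^2g,$$
so that $R^k(L)$ has rank $n+t$. Du and Sun prove that $R^k(L)$ is stable
for $t\geq n^2$, which settles the original conjecture of Ein and
Lazarsfeld. They also prove semistability when $n$ divides $t$, including
$t=0$, and stability when $t$ is a positive multiple of $n$. For $g=2$
they obtain stability for all $t\geq1$ by a Fourier--Mukai argument on
the Jacobian. Theorem \ref{thm1} reaches the conjectured bound in every
genus, for all $k\geq\sqrt g-1$. For example, it gives the conjecture for
all $k\geq1$ if $g\leq4$, and for all $k\geq2$ if $g\leq9$.

In \cite{FM}, Fulger and Murayama related higher conormal bundles to the
nef cone of $C\times C$. They observed that semistability of these bundles
produces nef classes on this surface. We use the same link in Section
\ref{sec:zar}. Since $C$ is arbitrary, $C\times C$ may contain many
negative curves, and we have to take them into account.

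To prove Theorem \ref{thm1} we count the sections of a subsheaf after a
general twist. Fix a point $o\in C$ and put $E=R^k(L)\otimes\cO_C(mo)$.
This bundle has rank $n+t$ and degree $-n$. For a general line bundle $A$
of degree $g$, the space $H^0(E\otimes A)$ has dimension $t$. By the
Riemann--Roch theorem, Theorem \ref{thm1} reduces to the next statement.

\begin{thm}\label{thm2}
Suppose that $t\geq1$ and $\min(t,g-1)\leq k(k+2)$. Let $F\subset E$ be a
nonzero subsheaf of degree $-e$, where $e<n$. Then
$$h^0(F\otimes A)<\frac{te}{n}$$
for a general line bundle $A$ of degree $g$.
\end{thm}

Note that $h^0(F\otimes A)$ may exceed the Euler characteristic for every
$A$, as in the examples of Raynaud \cite{R}. This is the main difficulty
in higher genus. As $A$ varies in $J=\Pic^g(C)$, the spaces
$H^0(E\otimes A)$ are the general fibres of a sheaf $\cP$ of rank $t$. It
is the pull back of a Picard sheaf under multiplication by $-m$, and it
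has degree $-n$ on a translate of $C$ in $J$ (see Section
\ref{sec:deg}). The spaces $H^0(F\otimes A)$ define a subsheaf of $\cP$.
Let $\theta$ be the class of the theta divisor. We prove the following
estimate.

\begin{thm}\label{thm3}
Every subsheaf $\cG\subset\cP$ of rank $j\geq1$ satisfies
$$-c_1(\cG)\cdot\frac{\theta^{g-1}}{(g-1)!}\;\geq\;
n\,\frac{jg}{jg+t-j}.$$
\end{thm}

Semistability of $\cP$ would give only $nj/t$ on the right hand side. The
improvement comes from the Wronskian of $\cG$, which is a nef divisor on
$C\times J$. If $F$ violates Theorem \ref{thm2}, then the restriction $G$
of the associated sheaf $\cG$ to a general translate of $C$ is a
subbundle of $F$ whose degree is much lower than that of $F$.

The next step is to place $G$ inside a subbundle $F_\eta\subset F$ whose
degree is at least that of $F$. The quotient $F_\eta/G$ has slope at most
$g-1$, so its rank must be large. On the other hand, for a counterexample
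with $t$ minimal, we bound this rank from above by intersection theory on
$C\times C$. Minimality is what controls the contribution of the negative
curves. The two bounds are incompatible under the hypothesis of Theorem
\ref{thm2}.

The paper is arranged as follows. Section \ref{sec:setup} fixes notation
and computes the sections of $E\otimes A$. Theorem \ref{thm3} is proved in
Section \ref{sec:deg}. In Section \ref{sec:res} we construct $G$ and
$F_\eta$ and compare their degrees. Section \ref{sec:zar} contains the
facts on Zariski decompositions that we need, and in Section
\ref{sec:rank} we apply them to bound the rank of $F_\eta$. The estimates
are put together in Section \ref{sec:main}.

\section{Picard Bundle Setup}\label{sec:setup}

This section describes $R^k(L)$ as a direct image and records two
elementary properties of its subsheaves.

The word \emph{general} always refers to a nonempty Zariski open set. We
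use two standard facts repeatedly. For $d\geq g$, the special line bundles
form a closed subset of codimension at least two in $\Pic^d(C)$. A general
translate of a curve in $\Pic^d(C)$ misses a given closed subset of
codimension at least two.

Let $X$ and $Y$ be two copies of $C$. Let $S=X\times Y$, with projections
$p:S\rightarrow X$ and $q:S\rightarrow Y$ and diagonal $\Delta$. Define
$$\cN=\cO_S(-m\Delta)\otimes p^*\cO_X(mo)\otimes q^*\cO_Y(mo).$$
Its restrictions to $\{x\}\times Y$ and to $X\times\{y\}$ are the line
bundles
$$\cN_x=\cO_Y(mo-mx),\qquad \xi_y=\cO_X(mo-my)$$
of degree zero. Since $\Delta^2=2-2g$, we have $\cN^2=-2n$. For a line
bundle $M$ on $Y$, put
$$E(M)=p_*(\cN\otimes q^*M).$$
Suppose that $M\otimes\cN_x$ is nonspecial for all $x$. This is the case
if $\deg M\geq2g-1$, or if $M$ is general of degree at least $g$. Then
$E(M)$ is a vector bundle with fibres $H^0(Y,M\otimes\cN_x)$, and
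Grothendieck--Riemann--Roch gives
$$\rk E(M)=\deg M+1-g,\qquad \deg E(M)=-n.$$
We say that $M$ has \emph{level} $t$ if $\deg M=n+t+g-1$. Since
$R^k(L)=p_*\big(q^*L(-m\Delta)\big)$, the bundle $E$ of the introduction
is $E(M)$ for $M=L(-mo)$. The level of this $M$ is the number $t$ in
\eqref{eq:t}.

For a subsheaf $F\subset E(M)$ and an effective divisor $D$ on $Y$, write
$$F[D]=F\cap E(M(-D)).$$

\begin{lem}\label{lem:deg}
The subsheaf $F[D]$ is saturated in $F$, and $\deg F[D]\geq\deg F$. If
$F\neq0$, then $\deg F<0$.
\end{lem}

\begin{proof}
The quotient $F/F[D]$ embeds in
$p_*\big((\cN\otimes q^*M)|_{X\times D}\big)$. This is an iterated
extension of the line bundles $\xi_y$ with $y\in D$, so it is a semistable
bundle of degree zero. The first assertion follows.

Let $r=\rk F$. For general points $y_1,\dots,y_r$ of $Y$, the evaluation
map $F\rightarrow\bigoplus\xi_{y_i}$ is injective. Hence $\deg F\leq0$. If
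the degree were zero, then $\det F\cong\bigotimes\xi_{y_i}$ for all
general choices of the $y_i$. This is impossible, because the map
$y\mapsto\xi_y$ is not constant.
\end{proof}

For a line bundle $B$ on $X$, let
$$\lambda(B)=\det Rq_*(\cN\otimes p^*B).$$
This is a line bundle of degree $-n$ on $Y$. The sequence
$0\rightarrow B\rightarrow B(x)\rightarrow B(x)|_x\rightarrow0$ shows that
\begin{equation}\label{eq:lambda}
\lambda(B(x))\cong\lambda(B)\otimes\cN_x .
\end{equation}
Therefore $\lambda(B\otimes\alpha)\cong\lambda(B)\otimes\alpha^{-m}$ for
$\alpha\in\Pic^0(C)$. In particular, $\lambda(B)$ is general when $B$ is.

Call $A\in\Pic^g(X)$ \emph{good} if $A\otimes\xi_y$ is nonspecial for all
$y$. A general $A$ is good. For such an $A$ we have
$q_*(\cN\otimes p^*A)=\lambda(A)$, so there is a canonical section $s_A$
of $\cN\otimes p^*A\otimes q^*\lambda(A)^{-1}$. For a general
$\eta\in\Pic^{g-1}(X)$, the sheaf $q_*(\cN\otimes p^*\eta)$ is zero and
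$R^1q_*(\cN\otimes p^*\eta)$ is a torsion sheaf. Let $D_\eta$ be the
divisor of this torsion sheaf, so that $\lambda(\eta)\cong\cO_Y(-D_\eta)$.

\begin{lem}\label{lem:sec}
Let $A$ be good.
\begin{enumerate}
\item Multiplication by $s_A$ is an isomorphism
$$H^0(Y,M\otimes\lambda(A))\longrightarrow H^0(X,E(M)\otimes A).$$
\item If $A=\eta(x)$ with $\eta$ as above, then the restriction of $s_A$
to $\{x\}\times Y$ has divisor $D_\eta$.
\end{enumerate}
\end{lem}

\begin{proof}
By the projection formula, both spaces in (1) are equal to
$H^0(S,\cN\otimes p^*A\otimes q^*M)$. For (2), apply $Rq_*$ to
$$0\rightarrow\cN\otimes p^*\eta\rightarrow\cN\otimes p^*A
\rightarrow\cN_x\rightarrow0.$$
We get
$0\rightarrow\lambda(A)\rightarrow\cN_x\rightarrow
R^1q_*(\cN\otimes p^*\eta)\rightarrow0$, and the first map is the
restriction of $s_A$.
\end{proof}

Let $M$ have level $t\geq0$, and let $A$ be general. Then
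$M\otimes\lambda(A)$ is a general line bundle of degree $t+g-1$, so it has
$t$ independent sections. For $F\subset E(M)$, we denote by
$$V_A\subset H^0(Y,M\otimes\lambda(A))$$
the subspace corresponding to $H^0(F\otimes A)$. Let $V_A(-D)$ consist of
the elements of $V_A$ that vanish on $D$. Applying Lemma \ref{lem:sec} to
$M(-D)$, we obtain
\begin{equation}\label{eq:VD}
V_A(-D)\cong H^0(F[D]\otimes A).
\end{equation}

\section{Degree Estimates}\label{sec:deg}

Our aim here is Theorem \ref{thm3}. We first define the sheaf $\cP$.

Let $M$ have level $t\geq1$ and let $J=\Pic^g(X)$. Consider the morphism
$$J\rightarrow\Pic^{t+g-1}(Y),\qquad A\mapsto M\otimes\lambda(A).$$
Up to translations it is multiplication by $-m$. Let $\cU$ be the pull
back to $Y\times J$ of the Poincar\'e bundle that is trivial over the
point $o\in Y$. Let $\pi:Y\times J\rightarrow J$ be the projection and put
$$\cP=\pi_*\cU.$$
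Outside a closed subset of codimension at least two, $\cP$ is locally free
of rank $t$ and its formation commutes with base change.

Let $\phi$ be the class of $\{y\}\times J$. We use the same letter for a
class on $J$ and for its pull back to $Y\times J$. By
\cite[Chapter VIII, \S2]{ACGH}, we have $c_1(\cU)=(t+g-1)\phi+\Pi$, where
$\Pi\in H^1(Y)\otimes H^1(J)$ and
\begin{equation}\label{eq:Pi}
\Pi^2=-2m^2\phi\,\theta,\qquad \Pi^3=\Pi\,\phi=0.
\end{equation}

Let $\cG\subset\cP$ have rank $j\geq1$, and put $H=-c_1(\cG)$. The theorem
will follow from the next two propositions.

\begin{prop}\label{prop:wr}
There is an effective divisor $W$ on $Y\times J$ with class
$$H+j\Pi+\beta\phi,\qquad\text{where }\beta=j(jg+t-j).$$
\end{prop}

\begin{prop}\label{prop:nef}
Every effective divisor on $Y\times J$ is nef.
\end{prop}

We postpone their proofs to the end of the section.

\begin{proof}[Proof of Theorem \ref{thm3}]
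The divisor $W$ is nef. Restricting it to $\{y\}\times J$, we see that $H$
is nef. For $\epsilon>0$, the class $H_\epsilon=H+\epsilon\theta$ is
therefore ample, and $W+\epsilon\theta$ is nef. We have
$H_\epsilon^{g+1}=\Pi H_\epsilon^g=0$ for reasons of degree. Hence
\eqref{eq:Pi} gives
\begin{align*}
0\leq(W+\epsilon\theta)^{g+1}
&=(g+1)\beta\,\phi H_\epsilon^g+\binom{g+1}{2}j^2\,\Pi^2H_\epsilon^{g-1}\\
&=(g+1)\big(\beta H_\epsilon^g-j^2n\,\theta H_\epsilon^{g-1}\big),
\end{align*}
where the products in the last line are computed on $J$.

Represent $H_\epsilon$ and $\theta$ by translation invariant hermitian
forms. Let $a_1,\dots,a_g>0$ be the eigenvalues of the first with respect
to the second. Then
$$H_\epsilon^g=g!\prod a_i,\qquad
\theta H_\epsilon^{g-1}=(g-1)!\Big(\prod a_i\Big)\sum a_i^{-1},$$
and $H_\epsilon\theta^{g-1}=(g-1)!\sum a_i$. By the Cauchy--Schwarz
inequality,
$$g\beta\geq j^2n\sum a_i^{-1}\geq\frac{j^2ng^2}{\sum a_i}.$$
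Thus
$$H_\epsilon\cdot\frac{\theta^{g-1}}{(g-1)!}\geq\frac{j^2ng}{\beta}
=n\,\frac{jg}{jg+t-j}.$$
Now let $\epsilon\rightarrow0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:wr}]
Let $U\subset J$ be the open set on which $\cG$ is locally free. Its
complement has codimension at least two. Over $Y\times U$, the evaluation
map $\pi^*\cG\rightarrow\cU$ lifts to a map from $\pi^*\cG$ to the bundle
of $(j-1)$-jets of $\cU$ in the direction of $Y$. Both bundles have rank
$j$. The determinant of this map is a section of
$$\pi^*(\det\cG)^{-1}\otimes\cU^{j}\otimes K_Y^{j(j-1)/2}.$$
Over a general $A\in J$, it is the Wronskian of $j$ linearly independent
sections of a line bundle on $Y$. So it is not zero. By Hartogs' theorem
it extends to $Y\times J$, and we let $W$ be its divisor. The coefficient
of $\phi$ in the class of $W$ is
$$j(t+g-1)+j(j-1)(g-1)=j(jg+t-j).\qedhere$$
\end{proof}

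\begin{proof}[Proof of Proposition \ref{prop:nef}]
Let $W$ be a prime divisor and let $\Gamma$ be an irreducible curve. The
connected group $\Pic^0(X)$ acts on $Y\times J$ by translations, and all
translates of $W$ are numerically equivalent. If one of them does not
contain $\Gamma$, then $W\cdot\Gamma\geq0$. Otherwise $W$ contains an
orbit $\{y\}\times J$. In that case $W=\{y\}\times J$, which is nef.
\end{proof}

\section{Restricting To The Curve}\label{sec:res}

We now transfer the estimate of Theorem \ref{thm3} from the Jacobian to
$X$. The result is Theorem \ref{thm:res}.

Let $M$ have level $t\geq1$, and let $F\subset E(M)$ be a subbundle of
degree $-e$. Let $j$ be the dimension of $V_A$ for general $A$, and assume
that $j\geq1$. For a general $\eta\in\Pic^{g-1}(X)$, put
$$\cL=\cN\otimes q^*M(-D_\eta),\qquad E_\eta=p_*\cL,\qquad
F_\eta=F[D_\eta].$$
The line bundle $M(-D_\eta)$ is general of degree $t+g-1$. So $E_\eta$ is
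a vector bundle of rank $t$ and degree $-n$. By Lemma \ref{lem:deg},
$E_\eta$ is a subbundle of $E(M)$, and $F_\eta$ is a subbundle of both $F$
and $E_\eta$. Moreover,
\begin{equation}\label{eq:degFeta}
\deg F_\eta\geq-e.
\end{equation}
By \eqref{eq:lambda}, the restriction $\cL_x$ of $\cL$ to $\{x\}\times Y$
is $M\otimes\lambda(A)$, where $A=\eta(x)$. Thus we may regard
$V_{\eta(x)}$ as a subspace of the fibre $(E_\eta)_x=H^0(Y,\cL_x)$.

\begin{thm}\label{thm:res}
For general $\eta$ there is a subbundle $G\subset F_\eta$ of rank $j$ such
that $G_x=V_{\eta(x)}$ for general $x$, and
\begin{align}
-\deg G&\geq n\,\frac{jg}{jg+t-j},\label{eq:G1}\\
\deg(F_\eta/G)&\leq(g-1)(\rk F_\eta-j).\label{eq:G2}
\end{align}
\end{thm}

\begin{proof}
By cohomology and base change, the spaces $V_A$ form a subbundle of $\cP$
over a nonempty open subset of $J$. Let $\cG\subset\cP$ be the saturated
subsheaf that extends it. Consider the curve
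$$\iota:X\rightarrow J,\qquad x\mapsto\eta(x).$$
For general $\eta$, it lies in the open set where $\cP$ commutes with base
change and where $\cP$ and $\cP/\cG$ are locally free. Indeed, the
complement of this set has codimension at least two.

The pull back of $\cU$ to $X\times Y$ agrees with $\cL$ on each fibre of
$p$, and both are trivial on $X\times\{o\}$. Hence they are isomorphic,
and $\iota^*\cP=E_\eta$. Let $G=\iota^*\cG$. It is a subbundle of $E_\eta$
with $G_x=V_{\eta(x)}$ for general $x$. The curve $\iota(X)$ has class
$\theta^{g-1}/(g-1)!$, so \eqref{eq:G1} follows from Theorem \ref{thm3}.

By Serre duality, evaluation of the sections of
$F^*\otimes K_X\otimes\eta^{-1}$ defines a map
$$\Psi:F\rightarrow H^1(X,F\otimes\eta)\otimes K_X\otimes\eta^{-1}.$$
Its fibre at $x$ is the connecting homomorphism of the sequence
$$0\rightarrow F\otimes\eta\rightarrow F\otimes\eta(x)\rightarrow
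F\otimes\eta(x)|_x\rightarrow0.$$
So $\ker\Psi_x$ consists of the values at $x$ of the sections of
$F\otimes A$, where $A=\eta(x)$. Let $x$ be general. By Lemma
\ref{lem:sec}, these sections are the products $s_Av$ with $v\in V_A$, and
$s_A$ restricts on $\{x\}\times Y$ to an equation of $D_\eta$. Therefore
$\ker\Psi_x$ is the image of $G_x$ under the inclusion
$E_\eta\subset E(M)$.

Both $G$ and $\ker\Psi$ are saturated in $E(M)$, so they are equal. In
particular $G\subset F\cap E_\eta=F_\eta$. Now $\Psi$ embeds $F_\eta/G$ in
a direct sum of copies of $K_X\otimes\eta^{-1}$. This sum is semistable of
slope $g-1$, which gives \eqref{eq:G2}.
\end{proof}

\section{Zariski Decompositions}\label{sec:zar}

In this section we relate the slopes of a direct image under $p$ to the
negative parts of certain classes on $S$. The sheaf $F$ plays no role
here.

We first recall the facts that we use (see \cite{BKS}). A pseudoeffective
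real class $\Lambda$ on $S$ has a Zariski decomposition $\Lambda=P+N$. The
divisor $N$ is the smallest effective real divisor such that $\Lambda-N$
is nef. The intersection form is negative definite on the components of
$N$, and $N$ is rational if $\Lambda$ is. The volume of $\Lambda$ is
$P^2$. The volume is a continuous function, and it is of class $C^1$ on
the big cone. Its derivative there in the direction $\gamma$ is
$2P\cdot\gamma$ (see \cite{BFJ}).

Let $f$ and $h$ be the classes of $\{x\}\times Y$ and $X\times\{y\}$. For
an integer $d>0$ and a real number $u$, define
$$\Lambda_d(u)=c_1(\cN)+dh+uf.$$
Then $\Lambda_d(u)\cdot f=d$, $\Lambda_d(u)\cdot h=u$ and
$\Lambda_d(u)^2=2(du-n)$. When this class is pseudoeffective, we write
$P_d(u)+N_d(u)$ for its Zariski decomposition.

\begin{lem}\label{lem:zar}
There is a number $u_d>0$ such that $\Lambda_d(u)$ is pseudoeffective
exactly for $u\geq u_d$, and big exactly for $u>u_d$. For $u\geq u_d$, the
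divisor $N_d(u)$ is nonincreasing in $u$, contains no fibre of $p$ or $q$,
and satisfies $N_d(u)\cdot f\leq d$. Moreover,
\begin{equation}\label{eq:int}
\int_{u_d}^\infty N_d(u)\cdot f\,du=n-du_d.
\end{equation}
\end{lem}

\begin{proof}
A negative part contains no fibre, because fibres have square zero. The
class $\Lambda_d(u)$ is ample for $u\gg0$. Suppose that $\Lambda_d(0)$
were pseudoeffective. It is orthogonal to $h$, so its negative part would
be supported on fibres of $q$, and hence be zero. Then $\Lambda_d(0)$
would be nef, although its square is $-2n$. Since $f$ is effective and the
pseudoeffective cone is closed, the pseudoeffective range is therefore an
interval $[u_d,\infty)$ with $u_d>0$.

Let $\epsilon>0$. For small $\delta>0$, the class
$\epsilon f+\delta\Lambda_d(u_d)$ is pseudoeffective and has positive
square, so it is big. Hence $\Lambda_d(u_d+\epsilon)$ is big.

For $u'\geq u$ the class $\Lambda_d(u')-N_d(u)$ is nef, so
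$N_d(u')\leq N_d(u)$. Also $d-N_d(u)\cdot f=P_d(u)\cdot f\geq0$. Finally,
the volume of $\Lambda_d(u)$ vanishes at $u_d$ and equals $2(du-n)$ for
$u\gg0$. Its derivative is $2(d-N_d(u)\cdot f)$. Integrating this
derivative gives \eqref{eq:int}.
\end{proof}

The next proposition says that a subsheaf of large slope vanishes along
the negative part. When there is no vanishing, it is the construction of
nef classes used in \cite{FM}. We write $\mu_{\min}$ and $\mu_{\max}$ for
the extreme Harder--Narasimhan slopes.

\begin{prop}\label{prop:sub}
Let $\cL$ be a line bundle with class $\Lambda_d(0)$. Let
$F'\subset p_*\cL$ be a nonzero subsheaf with $\mu_{\min}(F')\geq-u$. Then
$u\geq u_d$ and
$$F'\subset p_*\big(\cL(-\lceil N_d(u)\rceil)\big).$$
\end{prop}

\begin{proof}
Let $Z$ be the divisorial part of the zero scheme of
$p^*F'\rightarrow\cL$. The induced map $p^*F'\rightarrow\cL(-Z)$ vanishes
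at finitely many points. So it is nonzero on the normalization of any
irreducible curve $\Gamma\subset S$. In characteristic zero, pull back
under a finite map of curves preserves semistability. Hence the pull back
of $F'$ to this normalization has $\mu_{\min}\geq-u\,(f\cdot\Gamma)$. This
also holds if $\Gamma$ is a fibre of $p$. It follows that
$$(\cL-Z)\cdot\Gamma\geq-u\,(f\cdot\Gamma).$$
Thus $\Lambda_d(u)-Z$ is nef. So $\Lambda_d(u)$ is pseudoeffective and
$Z\geq N_d(u)$. Since $Z$ is integral, $Z\geq\lceil N_d(u)\rceil$.
\end{proof}

For quotients we need a statement in the opposite direction. It is a case
of the semipositivity of adjoint direct images, and we include the usual
proof. We use the vanishing theorem in the form given by Sakai \cite{Sa}.
If $D$ is a nef and big $\mathbb{Q}$-divisor on a smooth projective
surface $T$, then $H^1(T,K_T+\lceil D\rceil)=0$. No normal crossing
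condition is needed.

\begin{prop}\label{prop:quot}
Let $\cL$ be a line bundle with class $\Lambda_{d+2g-2}(0)$, where $d>0$.
Let $u>u_d$ be rational. Then every nonzero quotient bundle of
$$E'=p_*\big(\cL(-\lfloor N_d(u)\rfloor)\big)$$
has slope at least $-u$.
\end{prop}

\begin{proof}
Suppose not. Then the $\mathbb{Q}$-twisted bundle $E'\langle u\rangle$ is
not nef (see \cite[\S6.2, \S6.4]{La}). So there are a finite map of smooth
curves $\nu:\widetilde X\rightarrow X$ and a surjection
$\nu^*E'\rightarrow B^{-1}$, where $B$ is a line bundle with
$\deg B>u\deg\nu$. The group
\begin{equation}\label{eq:H1}
H^1(\widetilde X,K_{\widetilde X}\otimes B\otimes\nu^*E')
\end{equation}
surjects onto $H^1(K_{\widetilde X})$, so it is not zero.

Put $\widetilde S=\widetilde X\times Y$, and omit pull backs from the
notation. Write $N_d(u)=Z+R$ with $Z=\lfloor N_d(u)\rfloor$. By flat base
change and the Leray spectral sequence, \eqref{eq:H1} is a subspace of
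$$H^1(\widetilde S,K_{\widetilde S}+D'),\qquad D'=B+\cL-K_Y-Z.$$
The map $\widetilde S\rightarrow S$ is branched only along fibres of $p$,
and $R$ contains no such fibre. So the coefficients of $R$ on
$\widetilde S$ still lie in $[0,1)$, and $D'=\lceil D'-R\rceil$. The class
of $D'-R$ is the pull back of
$$P_d(u)+\Big(\frac{\deg B}{\deg\nu}-u\Big)f,$$
which is nef and big. The vanishing theorem shows that \eqref{eq:H1} is
zero, a contradiction.
\end{proof}

\section{Bounding The Rank}\label{sec:rank}

We return to the notation of Section \ref{sec:res}. The purpose of this
section is an upper bound for the rank of $F_\eta$. It holds when
divisors on $Y$ impose sufficiently many conditions on the spaces $V_A$.

\begin{thm}\label{thm:rank}
Suppose that $0<e<n$, and put $\rho=e/n$ and $\sigma=1-\rho$. Assume that
for every effective divisor $D$ on $Y$ with $\deg D\leq t$, we have
\begin{equation}\label{eq:ls}
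\dim V_A-\dim V_A(-D)\geq\rho\deg D\qquad\text{for general }A.
\end{equation}
Then, for general $\eta$,
$$\rk F_\eta\leq\rho t+(g-1)\min(\rho,\sigma).$$
\end{thm}

The open set of line bundles $A$ in \eqref{eq:ls} is allowed to depend on
$D$. Before the proof, we make a choice of $\eta$ and $x$. Put
$$d_1=t+g-1,\qquad d_2=t-g+1.$$
Consider the divisors $\lceil N_{d_1}(u)\rceil$ for $u\geq u_{d_1}$. If
$d_2>0$, consider also the divisors $\lfloor N_{d_2}(u)\rfloor$ for
$u\geq u_{d_2}$. By Lemma \ref{lem:zar}, these form a finite set
$\mathcal Z$. They are defined by numerical classes, so $\mathcal Z$ does
not depend on $\eta$. For $Z\in\mathcal Z$, let $Z_x$ be the restriction of
$Z$ to $\{x\}\times Y$. Its degree is $Z\cdot f$.

\begin{lem}\label{lem:gen}
Let $(\eta,x)$ be a general pair and let $A=\eta(x)$. For every
$Z\in\mathcal Z$,
\begin{align}
h^0(\cL_x(-Z_x))&=\max(t-Z\cdot f,\,0),\label{eq:gen1}\\
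\dim V_A-\dim V_A(-Z_x)&\geq\rho\,(Z\cdot f)
\qquad\text{if }Z\cdot f\leq t.\label{eq:gen2}
\end{align}
\end{lem}

\begin{proof}
Recall that $\cL_x=M\otimes\lambda(A)$. For fixed $x$, both statements
hold for general $A$. The first holds because $M\otimes\lambda(A)$ is
general of degree $t+g-1$, and the second is \eqref{eq:ls}. The set of
pairs $(A,x)$ for which they hold is constructible, so it contains a dense
open set. Finally, the map $(\eta,x)\mapsto(\eta(x),x)$ is an isomorphism.
\end{proof}

Fix a general $\eta$, and then a general $x$. Let $r'$ be the rank of
$F_\eta$, and let $G\subset F_\eta$ be the subbundle of Theorem
\ref{thm:res}. Thus $G_x=V_A$ for $A=\eta(x)$. Theorem \ref{thm:rank} is
the combination of the following two propositions.

\begin{prop}\label{prop:r1}
We have $r'\leq\rho t+(g-1)\rho$.
\end{prop}

\begin{proof}
The class of $\cL$ is $\Lambda_{d_1}(0)$. For $u\geq0$, let $F^u$ be the
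term of the Harder--Narasimhan filtration of $F_\eta$ that collects the
slopes greater than or equal to $-u$. Put $v=-\mu_{\max}(F_\eta)$. By
Proposition \ref{prop:sub}, $v\geq u_{d_1}>0$. So all slopes of $F_\eta$
are negative, and
$$-\deg F_\eta=\int_0^\infty(r'-\rk F^u)\,du.$$

For $u<v$ the integrand is $r'$. Let $u\geq v$ and
$Z=\lceil N_{d_1}(u)\rceil$. By Proposition \ref{prop:sub}, the nonzero
space $F^u_x$ is contained in $H^0(\cL_x(-Z_x))$. Hence $Z\cdot f<t$ by
\eqref{eq:gen1}, and $G_x\cap F^u_x\subset V_A(-Z_x)$. Using
\eqref{eq:gen2}, we get
$$r'-\rk F^u\geq\dim G_x-\dim(G_x\cap F^u_x)\geq\rho\,(Z\cdot f)
\geq\rho\,(N_{d_1}(u)\cdot f).$$
Since $N_{d_1}(u)\cdot f\leq d_1$, formula \eqref{eq:int} implies
$$\int_v^\infty N_{d_1}(u)\cdot f\,du\geq n-d_1v.$$
Together with \eqref{eq:degFeta}, this gives
$$\rho n\geq-\deg F_\eta\geq vr'+\rho(n-d_1v).$$
As $v>0$, we conclude that $r'\leq\rho d_1$.
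\end{proof}

\begin{prop}\label{prop:r2}
We have $r'\leq\rho t+(g-1)\sigma$.
\end{prop}

\begin{proof}
The assertion is equivalent to $t-r'\geq\sigma d_2$. It is clear if
$d_2\leq0$, so assume that $d_2>0$. Let $Q=E_\eta/F_\eta$. This is a
vector bundle of rank $t-r'$. By \eqref{eq:degFeta}, we have
$-\deg Q\geq n-e=\sigma n$. For $u\geq0$, let $Q^u$ be the
Harder--Narasimhan quotient of $Q$ that collects the slopes less than
$-u$. Then
$$\sigma n\leq-\deg Q\leq\int_0^\infty\rk Q^u\,du.$$

Let $u>u_{d_2}$ be rational and let $Z=\lfloor N_{d_2}(u)\rfloor$. Note
that $d_1=d_2+2g-2$. By Proposition \ref{prop:quot}, the subsheaf
$p_*(\cL(-Z))$ of $E_\eta$ maps to zero in $Q^u$. So does $G$. Therefore
$Q^u_x$ is a quotient of
$$H^0(\cL_x)\big/\big(V_A+H^0(\cL_x(-Z_x))\big).$$
We have $Z\cdot f\leq d_2\leq t$. By \eqref{eq:gen1} and \eqref{eq:gen2},
this space has dimension
$$Z\cdot f-\big(\dim V_A-\dim V_A(-Z_x)\big)\leq\sigma\,(Z\cdot f).$$
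Hence $\rk Q^u\leq\sigma\,(N_{d_2}(u)\cdot f)$. Both sides are monotone in
$u$, so this inequality holds for almost every real $u>u_{d_2}$. Now
\eqref{eq:int} gives
$$\sigma n\leq u_{d_2}(t-r')+\sigma(n-d_2u_{d_2}).$$
Since $u_{d_2}>0$, we obtain $t-r'\geq\sigma d_2$.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

It remains to prove Theorems \ref{thm2} and \ref{thm1}. We will apply
Theorem \ref{thm:rank} to a counterexample of the smallest level, so we
first check that such a counterexample satisfies \eqref{eq:ls}.

Fix $C$ and $k$. Call a pair $(M,F)$ \emph{bad} if $M$ has level $t\geq1$
and $F\subset E(M)$ is a nonzero subsheaf of degree $-e>-n$ with
$$h^0(F\otimes A)\geq\frac{te}{n}\qquad\text{for general }A\in\Pic^g(X).$$
Here $e>0$ by Lemma \ref{lem:deg}. A bad pair remains bad when $F$ is
replaced by its saturation.

\begin{prop}\label{prop:min}
A bad pair of minimal level satisfies \eqref{eq:ls}.
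\end{prop}

\begin{proof}
Let $\rho=e/n$, and let $D$ be effective with $1\leq\deg D\leq t$. Since
$\dim V_A\geq\rho t$, it is enough to show that
$$\dim V_A(-D)\leq\rho\,(t-\deg D)$$
for general $A$. If $\deg D=t$, then $M\otimes\lambda(A)(-D)$ is general
of degree $g-1$, so $V_A(-D)=0$. If $F[D]=0$, the same holds by
\eqref{eq:VD}. In the remaining case, $M(-D)$ has level $t-\deg D$, which
lies between $1$ and $t-1$. So the pair $(M(-D),F[D])$ is not bad. By
Lemma \ref{lem:deg}, we have $-\deg F[D]\leq e<n$. The required inequality
now follows from \eqref{eq:VD}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Suppose that bad pairs exist. Choose one of minimal level $t$, with $F$
saturated. It suffices to show that
\begin{equation}\label{eq:goal}
\min(t,g-1)>k(k+2),
\end{equation}
since the same inequality then holds for the level of every bad pair.

Put $\rho=e/n$ and $\sigma=1-\rho$, and let $j=\dim V_A$ for general $A$.
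Then $j\geq\rho t>0$. Let $\eta$ be general and let $r'=\rk F_\eta$.
Define
$$w=\frac{\rho}{1+(g-1)\rho}.$$
A direct computation gives
\begin{equation}\label{eq:w}
gw-\rho=(g-1)w\sigma,\qquad \frac{w\sigma}{\rho}=1-gw.
\end{equation}

The right hand side of \eqref{eq:G1} increases with $j$, and at
$j=\rho t$ it equals $ngw$. So \eqref{eq:degFeta}, \eqref{eq:G1} and
\eqref{eq:G2} imply
$$ngw-n\rho\leq\deg F_\eta-\deg G\leq(g-1)(r'-j).$$
Since $g\geq2$, the first identity in \eqref{eq:w} turns this into
$$nw\sigma\leq r'-j.$$
On the other hand, Proposition \ref{prop:min} allows us to apply Theorem
\ref{thm:rank}. We also have $r'\leq t$ and $j\geq\rho t$. Therefore
\begin{equation}\label{eq:three}
nw\sigma\leq\min\big\{(g-1)\rho,\ (g-1)\sigma,\ t\sigma\big\}.
\end{equation}

The last two bounds in \eqref{eq:three} give $nw\leq\min(t,g-1)$. By
\eqref{eq:w}, the first bound gives $n(1-gw)\leq g-1$. Hence
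$$nw\geq\frac{n-g+1}{g}=m^2-1+\frac1g>k(k+2).$$
This proves \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Condition (1) says that $g-1\leq k(k+2)$. So Theorem \ref{thm2} applies in
both cases. The bundle $E$ is a twist of $R^k(L)$, of rank $n+t$ and
degree $-n$. Let $F\subset E$ be a subbundle of rank $r$ and degree $-e$,
where $0<r<n+t$. We must show that
$$r<\frac{(n+t)e}{n}.$$
This is obvious if $e\geq n$. If $e<n$, take a general $A$ of degree $g$.
By Riemann--Roch and Theorem \ref{thm2},
$$r-e=\chi(F\otimes A)\leq h^0(F\otimes A)<\frac{te}{n},$$
which is the desired inequality.
\end{proof}

\begin{rem}
For $t=0$, Lemma \ref{lem:sec} gives $H^0(E\otimes A)=0$ for general $A$.
Then every subsheaf satisfies $r\leq e$, and we recover the known
semistability in this degree. Combining Theorem \ref{thm1} with \cite{DS},
we see that the conjecture of Ein and Niu can fail only if
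$$(k+1)^2<g\qquad\text{and}\qquad(k+1)^2\leq t<(k+1)^4g^2.$$
In each genus this leaves finitely many pairs $(k,\deg L)$. The square
root in Theorem \ref{thm1} arises because the gain in Theorem \ref{thm3}
has order $n=m^2g$, while we lose a factor $g-1$ in \eqref{eq:G2} and
another in Theorem \ref{thm:rank}. We do not know whether either loss can
be avoided.
\end{rem}

\end{document}
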